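\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ea}{\varepsilon_{\mathrm{a}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lap}{\mathrm{Lap}}
\newcommand{\Poi}{\mathrm{Poisson}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Optimal Error of Differential Privacy\\ Against Colluding Analysts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how accurately one can answer many linear queries on a private database of $n$ records while hiding each analyst's queries from the coalition of all other analysts. Hsu, Roth, and Ullman achieved error $\tilde O(n^{-1/3})$ and asked whether $\tilde O(n^{-1/2})$ is possible. We show that the optimal error is $\tilde\Theta(n^{-2/5})$. Our lower bound holds for offline mechanisms, while our mechanism answers any fixed sequence of queries online. The bounds also match in the number of analysts and in the privacy parameters of both the data and the analysts. When only a single query must be hidden, we obtain the optimal error $\tilde O(n^{-1/2})$ online for linear queries and offline for arbitrary queries of sensitivity $1/n$.
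\end{abstract}

\section{Introduction}

Suppose that a hospital lets several drug companies query its patient records. To answer many queries under differential privacy~\cite{DMNS06}, it has to reuse what it learns from one query when it answers another. The answers sent to one company may then reveal what a rival has been studying. Each company would like its questions to stay hidden, even if all the others compare their answers. How much accuracy does this cost?

Dwork, Naor, and Vadhan~\cite{DNV12} initiated the study of privacy for the analyst, and Hsu, Roth, and Ullman~\cite{HRU13} gave the first mechanisms that withstand collusion. Under \emph{one-analyst-to-many-analyst} privacy, which hides an analyst's entire workload, they answer linear queries offline with error $\tilde O(n^{-1/3})$. Under \emph{one-query-to-many-analyst} privacy, which hides a single query, their error is $\tilde O(n^{-1/2})$ offline and $\tilde O(n^{-2/5})$ online. For general queries of sensitivity $1/n$ they obtain $\tilde O(n^{-1/10})$, also online. They asked whether $\tilde O(n^{-1/2})$, the optimal error without analyst privacy, can be reached for entire workloads, online, and for non-linear queries.

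Our main result is that the answer to the first question is no, and that the right exponent is $2/5$. Let $\eps$ and $\ea$ be the privacy parameters of the data and of the analysts, and suppose that $m$ analysts ask $k$ linear queries over a universe $\X$. Up to factors polylogarithmic in $|\X|$, $k$ and $1/\delta$, the optimal error is
\begin{align}
\min\left\{\frac{m^{1/4}}{(\eps n)^{1/2}},\ \frac{1}{\ea^{1/5}(\eps n)^{2/5}},\ 1\right\}
&\qquad\text{for one-analyst-to-many-analyst privacy,}\label{eq:rate1}\\
\min\left\{\frac{m^{1/4}}{(\eps n)^{1/2}},\ \frac{1}{\ea^{1/4}(\eps n)^{1/2}},\ 1\right\}
&\qquad\text{for one-query-to-many-analyst privacy.}\label{eq:rate2}
\end{align}
The first term in each line is achieved by running a separate mechanism for each analyst. Thus, for constant privacy parameters, \eqref{eq:rate1} says that separate mechanisms are essentially optimal up to $n^{2/5}$ analysts, and that further analysts cost almost nothing.

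The upper bounds (Section~\ref{sec:upper}) hold online, with the analysts' queries interleaved arbitrarily. As in~\cite{HRU13}, the sequence of queries is unknown to the mechanism but does not depend on its answers. The lower bounds (Section~\ref{sec:lower}) hold even offline, once $|\X|$, $1/\delta$ and the number of queries per analyst are large enough polynomials in $n$. The bound \eqref{eq:rate2} answers the second question affirmatively for fixed sequences. For the third, Section~\ref{sec:lowsens} gives an offline one-query-to-many-analyst private mechanism with error $\tilde O(n^{-1/2})$ for arbitrary queries of sensitivity $1/n$.

\subsection{Our Techniques}

Here is an informal explanation of the exponent. At error $\alpha$, data privacy allows about $(\alpha n)^2$ noisy measurements of the database. A lone analyst needs $T\approx\alpha^{-2}$ of them. Analysts can share measurements only if the mechanism learns what their queries have in common, and learning $T$ such things privately takes about $\sqrt T$ analysts. So $\sqrt T$ analysts may all have to pay in full. This gives $T^{3/2}\lesssim(\alpha n)^2$, or $\alpha\gtrsim n^{-2/5}$.

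For the lower bound, we plant $T$ hidden vectors and give each analyst one query correlated with each of them. The true answer reveals the correlation, but the distribution of a single query does not depend on it. An accurate mechanism must therefore compare the query with other analysts' queries or with the data. A Gaussian identity makes this alternative quantitative. Analyst privacy limits the first kind of comparison, and data privacy limits the second.

For the upper bound, we follow~\cite{HRU13} in letting the answers depend on the shared hypothesis only through samples. Their online mechanism draws fresh samples after every batch of updates. We keep every sample, or \emph{particle}, forever, and track its weight with a noisy counter. New particles appear mainly where the exponential weights exceed their earlier maximum. A potential argument shows that $\tilde O(\alpha^{-2})$ particles suffice for the whole run.

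It remains to limit each analyst's influence on these weights. We give every analyst a personal correction term that grows with her influence and absorbs the errors specific to her. The same potential shows that only $\tilde O(1/\alpha)$ analysts ever become too influential. As in~\cite{HRU13}, these few receive separate copies of multiplicative weights.

\subsection{Related Work}

The closest work is~\cite{HRU13}, whose bounds are, to our knowledge, the best previously known for both notions. Dwork et al.~\cite{DNV12} achieved error $\tilde O(n^{-1/4})$ for \emph{many-to-one} privacy, which hides all other workloads from a single analyst. Cohen et al.~\cite{CDK26} recently proved a matching lower bound for online mechanisms. That notion is incomparable to ours, and their argument changes the queries of many analysts at once. One-analyst-to-many-analyst privacy is a form of joint differential privacy~\cite{KPRU14}, and we establish it by the billboard argument of~\cite{HHRRW14}. Aliakbarpour et al.~\cite{ABSSU24} prove lower bounds for joint differential privacy in multitask learning.

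Our lower bound uses the fingerprinting method~\cite{BUV14,DSSUV15}, which gives the $n^{-1/2}$ bound for a single analyst. Lyu and Talwar~\cite{LT25} developed fingerprinting for query release with exponential tilts of a finite universe, and our hard databases have a similar form. Second-order scores appear in lower bounds for covariance estimation~\cite{Nar23,PH24}. The Gaussian identity we use is Plackett's~\cite{Pla54}.

Our online mechanism uses the noisy test of Hardt and Rothblum~\cite{HR10}, tree counters~\cite{DNPR10,CSS11}, the $p$-norm potential~\cite{Gen03}, and Maurey's sampling argument~\cite{Pis81}. Splitting a hypothesis into shared and personal parts is familiar from multitask perceptrons~\cite{CCG10}. The use of a running maximum was suggested by the pathwise proofs of Doob's inequalities in~\cite{ABPST13}. Our mechanism for non-linear queries adapts the boosting algorithm of Dwork, Rothblum, and Vadhan~\cite{DRV10}.

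\section{Preliminaries}

\subsection{Queries and Accuracy}

A database is a tuple $D\in\X^n$. Two databases are \emph{adjacent} if they differ in one row. A query $q:\X^n\to[0,1]$ is \emph{$\Delta$-sensitive} if its values on adjacent databases differ by at most $\Delta$. A \emph{linear query} is given by a vector $q\in[0,1]^\X$ and has value $q(D)=\ip qD$, where we identify $D$ with its empirical distribution.

A mechanism receives requests $(i_1,q_1),\dots,(i_k,q_k)$ and sends an answer $a_t$ to analyst $i_t\in[m]$. It is \emph{online} if it sends $a_t$ before seeing request $t+1$, and \emph{offline} otherwise. It is \emph{$(\alpha,\beta)$-accurate} if, for every database and request sequence, $\max_t|a_t-q_t(D)|\le\alpha$ with probability at least $1-\beta$. Throughout, $\eps,\ea,\delta,\beta\in(0,1]$, and
\[
d=\max\{13,\ln|\X|\},\qquad \ell=\ln\frac{100k}{\beta\delta}.
\]

\subsection{Data Privacy and Analyst Privacy}

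Distributions $\PP,\PP'$ are \emph{$(\eps,\delta)$-close} if $\PP(S)\le e^\eps\PP'(S)+\delta$ and $\PP'(S)\le e^\eps\PP(S)+\delta$ for all events $S$. A mechanism is \emph{$(\eps,\delta)$-differentially private} if, for every request sequence, adjacent databases give $(\eps,\delta)$-close distributions of $(a_1,\dots,a_k)$.

\begin{definition}[\cite{HRU13}]
A mechanism is \emph{$(\ea,\delta)$-one-analyst-to-many-analyst private} if the following holds for every database and every analyst $i$. Any two request sequences that differ only in the queries of $i$ give $(\ea,\delta)$-close distributions of $(a_t)_{t:i_t\ne i}$. It is \emph{$(\ea,\delta)$-one-query-to-many-analyst private} if this holds whenever the sequences differ in a single query of $i$.
\end{definition}

The offline definitions in~\cite{HRU13} use sets of queries. To pass from sets to sequences, give each analyst a fixed number of slots, place her queries in random slots, and fill the rest with the zero query. In the other direction, our lower bound only ever replaces queries by zero, which corresponds to deleting them from a set.

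\subsection{Differential Privacy Tools}

We use one composition lemma for both kinds of privacy. It combines R\'enyi accounting with adaptive costs~\cite{FZ21} and the principle that a noisy test need only be paid for when it fires~\cite{HR10,CL23}. A proof is in Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:comp}
Let $\PP,\PP'$ be two distributions of a finite sequence of observations, and let $\theta=2\ell/\eps$. Suppose that, given any history, the two conditional distributions of the next observation have one of the following forms, with the stated cost.
\begin{enumerate}
\item They are equal. The cost is $0$.
\item They are Gaussian with covariance $\varsigma^2I$ and means $\mu,\mu'$. The cost is $\|\mu-\mu'\|_2^2/\varsigma^2$.
\item They are Poisson with means $\nu,\nu'$, where $|\ln(\nu/\nu')|\le u\le1/\theta$. The cost is $2\nu u^2$.
\item Their log-likelihood ratio lies in $[-u,u]$, where $u\le1/(8\theta)$. The cost is $0$ if the outcome is a distinguished symbol $\bot$, and $30u^2$ otherwise.
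\end{enumerate}
If the total cost is at most $\eps^2/(4\ell)$ with $\PP$-probability at least $1-\delta/2$, then $\PP(S)\le e^\eps\PP'(S)+\delta$ for all $S$.
\end{lemma}

\begin{corollary}\label{cor:tests}
Suppose a mechanism accesses the database only through $(u,0)$-differentially private tests. Suppose that on every input, with probability at least $1-\delta/2$, at most $R$ tests have an outcome other than $\bot$. If $R\ge\ell$ and $u\le\eps/(16\sqrt{R\ell})$, then the mechanism is $(\eps,\delta)$-differentially private.
\end{corollary}

Indeed, these conditions give $\theta u\le1/8$ and $30u^2R\le\eps^2/(4\ell)$.

\section{An Analyst-Private Online Mechanism}\label{sec:upper}

\subsection{An Online Mechanism for Linear Queries}

By padding, assume that $k$ is a power of two, and put $L=1+\log_2k\le2\ell$. Let $\cB$ be the set of dyadic subintervals of $[k]$. Every round lies in $L$ of them. For $0\le s\le t\le k$, let $\cB(s,t]$ be the partition of $\{s+1,\dots,t\}$ into maximal dyadic intervals. It has at most $2L$ members, and at most $L$ if $s=0$.

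The mechanism has an \emph{analyst mode} and a \emph{query mode}, one for each notion of privacy. With $C$ a sufficiently large constant, the parameters are
\[
N=\frac{10^5d\ell}{\gamma^2},\qquad P=10001Nd,\qquad \lambda=\frac{\ea}{18\sqrt{L^3P\ell}},
\]
\begin{align*}
\text{analyst mode:}&&\gamma&=\frac{Cd^{3/5}\ell^{6/5}}{\ea^{1/5}(\eps n)^{2/5}},&\eta&=\frac{\gamma\lambda}{8d\sqrt L},&\kappa&=\frac1{\lambda\sqrt L};\\
\text{query mode:}&&\gamma&=\frac{Cd^{1/2}\ell^{3/2}}{\ea^{1/4}(\eps n)^{1/2}},&\eta&=\frac{\lambda}{\sqrt L},&\kappa&=0.
\end{align*}
We assume $\gamma\le1$, since otherwise we can answer every query with $0$. As $\lambda\le\gamma/(10^5d)$, in both modes $\eta\le1$ and
\begin{equation}\label{eq:step}
\eta\left(\frac{P}{2N}+4\kappa Ld\right)\le\gamma .
\end{equation}

\paragraph{The shared hypothesis.}
Round $t$ produces an update $g_t\in\{0,\pm\eta q_t\}$. Let $G_t=g_1+\dots+g_t$, with $G_0=0$. Define a smoothed running maximum of the exponential weights, and its increments, by
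\[
M_t(x)=\frac1{|\X|}\left(\sum_{s=0}^te^{L|G_s(x)|}\right)^{1/L},\qquad I_t=M_t-M_{t-1},\qquad M_{-1}=0.
\]
We write $|M_t|=\sum_xM_t(x)$. A \emph{particle} $p$ has a location $x_p\in\X$ and a birth time $s_p$. For each dyadic interval $B\subseteq(s_p,k]$, the mechanism will record a noisy value $Y_{p,B}$ of $\sum_{t\in B}g_t(x_p)$. The particles and these values make up the \emph{board}. The shared hypothesis after round $t$ is the following function of the board, where $e_x\in\R^\X$ is a standard basis vector:
\[
\hat h_t=\frac1N\sum_{p:s_p\le t}\ \sum_{B\in\cB(s_p,t]}Y_{p,B}\,e_{x_p}.
\]

\paragraph{The personal corrections.}
Let $\Psi(v)=\frac12\|v\|_d^2$ on $\R^\X$. We use the smoothness inequality $\Psi(v+g)\le\Psi(v)+\ip{\nabla\Psi(v)}g+\frac{d-1}2\|g\|_d^2$, valid for $d\ge2$~\cite{BCL94,Gen03}. Since $\|g\|_\infty\le\|g\|_d\le e\|g\|_\infty$, it gives
\begin{equation}\label{eq:smooth}
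\Psi(v+g)\le\Psi(v)+\ip{\nabla\Psi(v)}g+4d\|g\|_\infty^2 .
\end{equation}
Define the contribution of analyst $i$ to an interval $B$, her \emph{energy}, and the correction used in round $t$ by
\[
H^i_{B,t}=\sum_{s\in B:\ s\le t,\ i_s=i}g_s,\qquad
E^i_t=\sum_{B\in\cB}\Psi(H^i_{B,t}),\qquad
c_t=\kappa\sum_{B\ni t}\nabla\Psi(H^{i_t}_{B,t-1}).
\]

\begin{algorithm}[ht]
\caption{Online Mechanism for Linear Queries}\label{alg:main}
\textbf{Initialize:} Every analyst $i$ is \emph{active}, and $\pi^i$ is uniform on $\X$. At each $x\in\X$, create $\Poi(NI_0(x))$ particles with birth time $0$.

\smallskip
\textbf{For} $t=1,\dots,k$, on query $q_t$ from analyst $i=i_t$:
\begin{enumerate}
\item \textbf{Guess.} Let $y_t=\ip{q_t}{\hat h_{t-1}+c_t}$ if $i$ is active, and $y_t=\ip{q_t}{\pi^i}$ if $i$ is retired.
\item \textbf{Test.} Draw $z_t\sim\Lap(\gamma/\ell)$. If $|q_t(D)+z_t-y_t|\le4\gamma$, answer $y_t$ and set $\sigma_t=0$. Otherwise call the round \emph{bad}, answer $q_t(D)+z_t$, and set $\sigma_t=\mathrm{sgn}(q_t(D)+z_t-y_t)$.
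\item \textbf{Update.} If $i$ is active, set $g_t=\eta\sigma_tq_t$. Otherwise set $g_t=0$, multiply each $\pi^i(x)$ by $e^{\gamma\sigma_tq_t(x)}$, and normalize $\pi^i$.
\item \textbf{Retire} (analyst mode only). If $E^i_t\ge\lambda^2/2$, then $i$ is \emph{retired} from now on.
\item \textbf{Post.} For each $B\in\cB$ with $\max B=t$ and each particle $p$ with $s_p<\min B$, record $Y_{p,B}=\sum_{s\in B}g_s(x_p)+\mathcal N(0,1/L)$.
\item \textbf{Sample.} At each $x\in\X$, create $\Poi(NI_t(x))$ particles with birth time $t$.
\end{enumerate}
\end{algorithm}

The mechanism is Algorithm~\ref{alg:main}. We will see that with high probability there are at most $P$ particles, so a round takes $\tilde O(|\X|+n)$ arithmetic operations.

\subsection{Accuracy Analysis}

\begin{theorem}\label{thm:acc}
Algorithm~\ref{alg:main} is $(\alpha,\beta)$-accurate for
\[
\alpha=O\left(\frac{d^{3/5}\ell^{6/5}}{\ea^{1/5}(\eps n)^{2/5}}\right)\text{ in analyst mode,}\qquad
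\alpha=O\left(\frac{d^{1/2}\ell^{3/2}}{\ea^{1/4}(\eps n)^{1/2}}\right)\text{ in query mode.}
\]
\end{theorem}
\begin{proof}
Except with probability $ke^{-\ell}\le\beta$, all $|z_t|\le\gamma$. Every answer then has error at most $5\gamma$.
\end{proof}

The work lies in showing that this accuracy is reached with few bad rounds and few particles. Let $P_t$ be the number of particles born by time $t$.

\begin{lemma}\label{lem:main}
Fix a database and a request sequence. With probability at least $1-\delta/2$, we have $|M_k|\le5000d$ and $P_k\le P$, and the number of bad rounds is at most
\[
R=\frac{20d^2\sqrt L}{\lambda\gamma^2}\text{ in analyst mode,}\qquad R=\frac{2d\sqrt L}{\lambda\gamma}\text{ in query mode.}
\]
\end{lemma}

\begin{proof}
Define the noiseless weights, the noiseless hypothesis, and a potential by
\[
w_{p,t}=G_t(x_p)-G_{s_p}(x_p),\qquad h_t=\frac1N\sum_{p:s_p\le t}w_{p,t}e_{x_p},\qquad
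\Phi_t=\frac1{2N}\sum_{p:s_p\le t}w_{p,t}^2+\kappa\sum_iE^i_t .
\]
We will show that $\Phi_t$ stays small as long as $|M_{t-1}|$ does, and that $|M_t|$ is small whenever $\Phi_t$ is. The second implication rests on the fact that particles are born at well-spread values of $G$. For $f\in\R^\X$, let $C_t(f)$ be the number of particles with $s_p\le t$ and $|f(x_p)-G_{s_p}(x_p)|\ge1/2$. The total intensity of such births is
\[
\Lambda_t(f)=N\sum_x\sum_{s=0}^tI_s(x)\,\mathbf 1\big[|f(x)-G_s(x)|\ge1/2\big].
\]

\begin{claim}\label{clm:spread}
For every $f$ and $t$, $\Lambda_t(f)\ge N(|M_t|/41-1)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:spread}]
Fix $x$, give each time $s\in\{0,\dots,t\}$ the mass $|\X|I_s(x)$, and let $y=\max_{s\le t}|G_s(x)|$. Since $v\mapsto v^{1/L}$ is concave, dropping earlier terms from the sum defining $M_s$ can only increase an increment. Hence a set $S$ of times has mass at most $(\sum_{s\in S}e^{L|G_s(x)|})^{1/L}$. As $k+1\le2^L$, the times with $|G_s(x)|\le z$ have mass at most $2e^z$. In particular, the total mass $|\X|M_t(x)$ lies in $[e^y,2e^y]$.

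Suppose $y\ge2$. The times with $|G_s(x)|>y-1$ have mass at least $e^y-2e^{y-1}\ge e^{y-3}$. The times with $|G_s(x)|\le y-2$ also have mass at least $e^{y-3}$. To see this, let $s+1$ be the first time that $|G(x)|$ exceeds $y-2$. Then $|G_s(x)|>y-3$ because $\eta\le1$, and the times $0,\dots,s$ have mass $|\X|M_s(x)\ge e^{y-3}$.

For one of these two sets, $|f(x)-G_s(x)|\ge1/2$ holds throughout. So $x$ contributes at least $e^{y-3}/|\X|\ge M_t(x)/41$ to $\Lambda_t(f)/N$. If instead $y<2$, then $M_t(x)/41\le1/|\X|$. Summing over $x$ proves the claim.
\end{proof}

We would like to take $f=G_t$, but $G_t$ depends on the particles, so we use a net. Let $W=2d/\gamma$ and $J=\lceil4000W^2\rceil$. Let $\cF$ consist of all vectors $\frac WJ\sum_{j=1}^Jv_j$ with $v_j\in\{0,\pm q_1,\dots,\pm q_k\}$. This set is fixed in advance, and $\ln|\cF|+2\ell\le(J+2)\ell\le Nd$.

\begin{claim}\label{clm:good}
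With probability at least $1-\delta/2$, the following hold for all $t$:
\begin{enumerate}
\item[(a)] $|z_t|\le\gamma$;
\item[(b)] if $P_{t-1}\le P$, then $|\ip{q_t}{\hat h_{t-1}-h_{t-1}}|\le\gamma$;
\item[(c)] $P_t\le2N|M_t|+\ell$;
\item[(d)] $C_t(f)\ge\Lambda_t(f)/2-\ln|\cF|-\ell$ for every $f\in\cF$.
\end{enumerate}
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:good}]
Part (a) fails with probability at most $ke^{-\ell}$.

For (b), number the particles in order of birth, and imagine that all the Gaussian noise of a particle is drawn when it is born. The location and birth time of a particle are determined by the Laplace variables, the coins used for Poisson sampling, and the noise of earlier particles. Consider the successive contributions of the first $\lfloor P\rfloor$ particles to $N\ip{q_t}{\hat h_{t-1}-h_{t-1}}$, counting $0$ for a particle not born by time $t-1$. Since $q_t$ is fixed, each is conditionally a centered Gaussian of variance at most $2L\cdot(1/L)=2$. Their sum exceeds $N\gamma$ in absolute value with probability at most $2\exp(-N^2\gamma^2/(4P))\le2e^{-\ell}$.

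For (c) and (d), a Poisson variable $Z$ of mean $\nu$ has $\E e^Z\le e^{2\nu}$ and $\E e^{-Z}\le e^{-\nu/2}$. Both $G_t$ and $I_t$ are determined before the births at time $t$. So $\exp(P_t-2N|M_t|)$ and $\exp(\Lambda_t(f)/2-C_t(f))$ are nonnegative supermartingales with mean at most $1$. By the maximal inequality and a union bound over $\cF$, each of (c) and (d) fails with probability at most $e^{-\ell}$. The total failure probability is at most $5ke^{-\ell}\le\delta/2$.
\end{proof}

Assume (a)--(d). Let $U_t$ count the bad rounds up to time $t$ that belong to active analysts. We prove by induction that
\begin{equation}\label{eq:inv}
\Phi_t+\eta\gamma U_t\le2d\qquad\text{and}\qquad|M_t|\le5000d .
\end{equation}
This is clear for $t=0$. Suppose that it holds at all times before $t$. By (c), $P_{t-1}\le P$.

In a bad round $s\le t$, part (a) gives $\sigma_s(q_s(D)-y_s)>3\gamma$. If the analyst is active, then (b) gives
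$\ip{g_s}{h_{s-1}+c_s}\le\ip{g_s}D-2\eta\gamma$.
Newborn particles have weight $0$. So by \eqref{eq:smooth} and \eqref{eq:step},
\[
\Phi_s-\Phi_{s-1}\le\ip{g_s}{h_{s-1}+c_s}+\eta^2\left(\frac P{2N}+4\kappa Ld\right)\le\ip{g_s}D-\eta\gamma .
\]
In all other rounds $g_s=0$ and the potential does not change. Summing over $s\le t$,
\[
\Phi_t+\eta\gamma U_t\le\ip{G_t}D\le\|G_{t-1}\|_\infty+1\le\ln\big(|\X|\,|M_{t-1}|\big)+1\le d+\ln(5000d)+1\le2d,
\]
where the last step uses $d\ge13$. This is the first half of \eqref{eq:inv}.

It follows that $\eta U_t\le W$, so $G_t/W$ is a convex combination of $0,\pm q_1,\dots,\pm q_k$. Sampling $J$ terms independently from this combination gives a random $f\in\cF$ with $\E(f(x)-G_t(x))^2\le W^2/J\le1/4000$ for every $x$. Hence some $f\in\cF$ satisfies $\sum_{p:s_p\le t}(f(x_p)-G_t(x_p))^2\le P_t/4000$. Every particle counted by $C_t(f)$ has
$1/4\le2(f(x_p)-G_t(x_p))^2+2w_{p,t}^2$. Therefore
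\[
C_t(f)\le\frac{P_t}{500}+16N\Phi_t\le\frac{N|M_t|}{250}+\ell+32Nd .
\]
On the other hand, (d) and Claim~\ref{clm:spread} give $C_t(f)\ge N|M_t|/82-N/2-\ln|\cF|-\ell$. Since $1/82-1/250\ge1/125$, we obtain $|M_t|\le125\cdot34d\le5000d$. This completes the induction, and (c) now gives $P_k\le P$.

Finally we count the bad rounds. Active analysts account for $U_k\le2d/(\eta\gamma)$ of them, which is $R$ in query mode and $4R/5$ in analyst mode. Each retired analyst contributes at least $\kappa\lambda^2/2$ to $\Phi_k\le2d$, so at most $4d\sqrt L/\lambda$ analysts retire. For a retired analyst $i$, the divergence $\mathrm{KL}(D\|\pi^i)$ is initially at most $d$. By Hoeffding's lemma, each of her bad rounds decreases it by at least
$\gamma\sigma_t(q_t(D)-y_t)-\gamma^2/8\ge\gamma^2$.
So retired analysts account for at most $(4d\sqrt L/\lambda)(d/\gamma^2)=R/5$ bad rounds.
\end{proof}

\subsection{Data Privacy}

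\begin{theorem}\label{thm:data}
In both modes, Algorithm~\ref{alg:main} is $(\eps,\delta)$-differentially private.
\end{theorem}
\begin{proof}
Regard Step 2 as a test whose outcome is $q_t(D)+z_t$ in a bad round and $\bot$ otherwise. It is a function of the output of the Laplace mechanism, so it is $(\ell/(\gamma n),0)$-differentially private. No other step reads $D$. By Lemma~\ref{lem:main} and Corollary~\ref{cor:tests}, it suffices that $\eps n\ge16\ell^{3/2}\sqrt R/\gamma$.

We have $\ell\le1/\lambda=O(d\ell^{5/2}/(\ea\gamma))$, and in particular $R\ge\ell$. In analyst mode $R=O(d^3\ell^3/(\ea\gamma^3))$, and in query mode $R=O(d^2\ell^3/(\ea\gamma^2))$. So $\eps n$ must exceed a constant multiple of $d^{3/2}\ell^3/(\ea^{1/2}\gamma^{5/2})$ or of $d\ell^3/(\ea^{1/2}\gamma^2)$, respectively. This holds by the choice of $\gamma$.
\end{proof}

\subsection{Query Privacy}

\begin{theorem}\label{thm:query}
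Algorithm~\ref{alg:main} is $(\ea,\delta)$-one-analyst-to-many-analyst private in analyst mode, and $(\ea,\delta)$-one-query-to-many-analyst private in query mode.
\end{theorem}
\begin{proof}
Fix $D$ and two request sequences that differ in the queries of analyst $i$ (in query mode, in one such query). Consider an observer who first sees $z_1,\dots,z_k$ and then sees the board as it is written. Given $D$ and these observations, an analyst's guesses, answers, updates and retirement are determined by her own queries. In particular, the answers to analysts other than $i$ are the same function of the observations under both sequences. It is therefore enough to show that the two distributions of the observations are close.

Fix any values of the observations. Let $g_t$ and $g'_t$ be the updates that they determine under the two sequences, and let $\Delta_B=\sum_{t\in B}(g_t-g'_t)$.

\begin{claim}\label{clm:sens}
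We have $\sum_{B\in\cB}\|\Delta_B\|_\infty^2\le16\lambda^2$, and $|\ln(I_t(x)/I'_t(x))|\le8\lambda L^{3/2}$ for all $t$ and $x$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{clm:sens}]
In query mode, $g_t$ is determined by $q_t$, $z_t$, $D$ and the board. So only one update differs, and the sum is at most $L(2\eta)^2=4\lambda^2$.

In analyst mode, only the updates of $i$ differ. The quantity $\sqrt{2E^i_t}$ is a norm of the tuple $(H^i_{B,t})_B$. One round increases it by at most $e\eta\sqrt L\le\lambda$, and it stops changing once it reaches $\lambda$. So it is at most $2\lambda$ under both sequences, and the first assertion follows from the triangle inequality.

Applying Cauchy--Schwarz over $\cB(0,t]$ gives $\|G_t-G'_t\|_\infty\le4\lambda\sqrt L$ for every $t$. Thus each $b_s=e^{L|G_s(x)|}$ changes by a factor of at most $\exp(4\lambda L^{3/2})$ in either direction. The second assertion now follows from the formula
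\[
|\X|\,I_t(x)=\frac1L\int_0^1b_t\,(b_0+\dots+b_{t-1}+vb_t)^{1/L-1}\,dv.\qedhere
\]
\end{proof}

Apply Lemma~\ref{lem:comp} with $\ea$ in place of $\eps$. The variables $z_t$ cost nothing. The births are Poisson observations with $u=8\lambda L^{3/2}$, which is at most $\ea/(2\ell)$ because $P\ge\ell$. On the event of Lemma~\ref{lem:main}, they cost $2u^2N|M_k|\le64\lambda^2L^3P$ in total. On the same event, the posts cost at most $L\sum_p\sum_B\Delta_B(x_p)^2\le16\lambda^2LP$. The sum is at most $80\lambda^2L^3P\le\ea^2/(4\ell)$. Exchanging the roles of the two sequences gives the other direction.
\end{proof}

Theorems~\ref{thm:acc}, \ref{thm:data} and \ref{thm:query} give the second terms in \eqref{eq:rate1} and \eqref{eq:rate2}. For the first terms, retire every analyst at the start. Analyst privacy is then perfect, and there are at most $md/\gamma^2$ bad rounds when all $|z_t|\le\gamma$. Corollary~\ref{cor:tests} with $R=md\ell/\gamma^2$ allows $\gamma=O((md)^{1/4}\ell/\sqrt{\eps n})$.

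\section{A Matching Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $n$ be sufficiently large, $n^{18}\le|\X|\le e^n$, $\eps,\ea\in[1/n,1]$, and $\delta\le n^{-3}$. Consider an offline mechanism for $m$ analysts with $n^2$ linear queries each that is $(\eps,\delta)$-differentially private and $(\alpha,1/10)$-accurate.
\begin{enumerate}
\item If it is $(\ea,\delta)$-one-analyst-to-many-analyst private, then
\[
\alpha=\Omega\left(\min\left\{\frac{(md)^{1/4}}{(\eps n)^{1/2}},\ \frac{d^{3/10}}{\ea^{1/5}(\eps n)^{2/5}},\ 1\right\}\right).
\]
\item If it is $(\ea,\delta)$-one-query-to-many-analyst private, then the same bound holds with the middle term replaced by $d^{1/4}/(\ea^{1/4}(\eps n)^{1/2})$.
\end{enumerate}
\end{theorem}

We derive both parts from one inequality. Symbols introduced in Section~\ref{sec:upper} are reused here with new meanings, and $\|\cdot\|$ is the Euclidean norm.

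\begin{lemma}\label{lem:tradeoff}
There are constants $0<c\le1\le C$ with the following property. Suppose that a mechanism for $m$ analysts with $T$ queries each is $(\eps,\delta)$-differentially private and $(\alpha,1/10)$-accurate, where
\[
n^{-1/2}\le\alpha\le c,\qquad T\le\frac{c\ln|\X|}{\alpha^2},\qquad|\X|\ge\left(\frac{nmT}\eps\right)^3,\qquad\delta\le\frac{\min\{\eps,\ea\}}{\sqrt{mT}}.
\]
Let $\chi=1$ if it is $(\ea,\delta)$-one-analyst-to-many-analyst private, and $\chi=\sqrt T$ if it is $(\ea,\delta)$-one-query-to-many-analyst private. In either case,
\[
\sqrt T\le C\left((m-1)\chi\ea+\frac{\alpha\eps n}{\sqrt m}\right).
\]
\end{lemma}

The next four subsections prove this lemma.

\subsection{The Hard Instance}

Let $C_0$ be a large integer constant; we choose $c$ small after fixing $C_0$. Put $r=C_0m$, $\tau=C_0\alpha$ and $\rho=\tau/\sqrt r$. For $i\in[m]$, $j\in[T]$ and $u\in[n]$, draw independently $F_j,G_{ij},H_{uj}\sim\mathcal N(0,I_r)$ and $\xi_{ij}$ uniform in $[-\frac12,\frac12]$. With $\sigma_{ij}=(1-\xi_{ij}^2)^{1/2}$, set
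\[
v_{ij}=\xi_{ij}F_j+\sigma_{ij}G_{ij},\qquad x_{uj}=\rho F_j+H_{uj}.
\]
Omitting the index $j$ denotes concatenation over $j$, so that $x_u=\rho F+H_u\in\R^{rT}$.

To obtain a finite universe, we hide each $x_u$ among decoys. Let $K=\lfloor|\X|/n\rfloor$ and identify a subset of $\X$ with $[n]\times[K]$. For each $u$, choose $J_u$ uniformly in $[K]$ and put $y_{u,J_u}=x_u$. Draw the other vectors $y_{u,s}$, $s\in[K]$, independently from $\mathcal N(0,I_{rT})$. The database and the $j$th query of analyst $i$ are
\[
D=\big((u,J_u)\big)_{u\in[n]},\qquad q_{ij}(u,s)=\mathbf 1\big[\ip{v_{ij}}{(y_{u,s})_j}\ge0\big].
\]
The queries vanish on the rest of $\X$. Let $a_{ij}$ be the mechanism's answer to $q_{ij}$, and let $b_{ij}$ be $\sqrt{2\pi}(a_{ij}-\frac12)/\tau$ clipped to $[-\frac12,\frac12]$. Define
\[
A_{ij}=\frac{(\frac14-\xi_{ij}^2)\,b_{ij}}{\sigma_{ij}},\qquad Z_j=\sum_iA_{ij}G_{ij},\qquad Z^{-i}_j=Z_j-A_{ij}G_{ij}.
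\]
We assign a score to each analyst and to each row:
\[
S_i=\sum_j\frac{\xi_{ij}}{\sigma_{ij}}\ip{G_{ij}}{Z_j^{-i}},\qquad S'_u=\ip{H_u}{Z}.
\]
Given the instance, $S_i$ depends only on the answers to analysts other than $i$.

\subsection{Accuracy Forces Large Scores}

\begin{claim}\label{clm:scores}
$\sum_i\E S_i+\rho\sum_u\E S'_u\ge mT/20$.
\end{claim}
\begin{proof}
Fix $i$ and $j$, and drop $j$ from the notation. We first show that $b_i$ estimates $\xi_i$. Let $\hat\xi=\ip{v_i}F/(\sqrt r\|v_i\|)$. Given $\xi_i$, the vector $v_i$ is standard Gaussian and $F=\xi_iv_i+\sigma_iF'$ for an independent standard Gaussian $F'$. Hence $\E(\hat\xi-\xi_i)^2=O(1/r)$. Given $F$ and $v_i$, the value $q_i(D)$ is an average of $n$ independent bits with mean
\[
\Pr[\mathcal N(0,1)\le\tau\hat\xi]=\tfrac12+\tau\hat\xi/\sqrt{2\pi}+O(\tau^2\hat\xi^2).
\]
Since $|b_i-\xi_i|\le1$ even when the mechanism fails,
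\[
\E|b_i-\xi_i|\le\frac1{10}+O\left(\frac\alpha\tau+\frac1{\tau\sqrt n}+\tau+\frac1{\sqrt r}\right)\le\frac7{60}
\]
for large $C_0$ and small $c$. As $\E[2\xi_i^2]=1/6$ and $|2\xi_i|\le1$, integration by parts in $\xi_i$ gives
\begin{equation}\label{eq:parts}
\frac1{20}\le\E[2\xi_ib_i]=\E\left[\left(\tfrac14-\xi_i^2\right)\frac{\partial}{\partial\xi_i}\E[b_i\mid\xi]\right].
\end{equation}

We next compute the derivative. Given $\xi$, the tuple $(v_1,\dots,v_m,x_1,\dots,x_n)$ is a nondegenerate centered Gaussian; call its density $p$. The covariance of $v_i$ with itself is $I_r$, whatever the value of $\xi_i$. Its covariance with $v_{i'}$ is $\xi_i\xi_{i'}I_r$, and with $x_u$ it is $\xi_i\rho I_r$. Differentiating the characteristic function gives Plackett's identity
\[
\frac{\partial p}{\partial\xi_i}=\sum_{i'\ne i}\xi_{i'}\ip{\nabla_{v_i}}{\nabla_{v_{i'}}}p+\rho\sum_u\ip{\nabla_{v_i}}{\nabla_{x_u}}p .
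\]
Now write $p=\E_F\,p(\cdot\mid F)$. The conditional density is a product. Applying $\nabla_{v_i}$ multiplies it by $-(v_i-\xi_iF)/\sigma_i^2=-G_i/\sigma_i$, and applying $\nabla_{x_u}$ multiplies it by $-H_u$. After averaging over the other values of $j$, the decoys, the positions $J_u$ and the mechanism's coins, $b_i$ is a bounded function of the tuple with no other dependence on $\xi_i$ or $F$. Integrating it against the identity yields
\[
\frac{\partial}{\partial\xi_i}\E[b_i\mid\xi]=\E\left[\frac{b_i}{\sigma_i}\Big\langle G_i,\ \sum_{i'\ne i}\frac{\xi_{i'}}{\sigma_{i'}}G_{i'}+\rho\sum_uH_u\Big\rangle\ \Big|\ \xi\right].
\]
Substitute this into \eqref{eq:parts} and sum over $i$ and $j$.
\end{proof}

\subsection{Query Privacy Bounds the Analysts' Scores}

Let $\mathbf G_j$ be the $r\times m$ matrix with columns $G_{ij}$, and let $\Gamma^2=m\sum_j\|\mathbf G_j\|_{\mathrm{op}}^2$. Since $|A_{ij}|\le1$, both $\|Z\|$ and $\|Z^{-i}\|$ are at most $\Gamma$, whatever the answers are. A standard Gaussian matrix has $\E\|\mathbf G_j\|_{\mathrm{op}}^2=O(r+m)$~\cite{Ver18}, so $\E\Gamma^2=O(m^2T)$.

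We use the following standard comparison. Suppose that, given the instance, $S$ and $\tilde S$ have $(\eps,\delta)$-close distributions and are bounded in absolute value by a function $Y$ of the instance. Integrating the tail probabilities of their positive and negative parts gives
\begin{equation}\label{eq:compare}
\E S\le\E\tilde S+2\eps\,\E|\tilde S|+2\delta\,\E Y .
\end{equation}

\begin{claim}\label{clm:analyst}
$\E S_i=O(\chi\ea m\sqrt T)$, and $S_i=0$ if $m=1$.
\end{claim}
\begin{proof}
The second assertion is immediate. For the first, suppose that the mechanism is one-analyst-to-many-analyst private. Compute $\tilde S_i$ by the same formula as $S_i$, from a run in which all queries of $i$ are replaced by zero. In that run $Z^{-i}$ is independent of $G_i$, even given $\xi$. As $|\xi_{ij}/\sigma_{ij}|\le1$, we get $\E\tilde S_i=0$ and $\E\tilde S_i^2\le\E\Gamma^2$. Apply \eqref{eq:compare} with $\ea$ and $Y=\Gamma\|G_i\|$ to obtain
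\[
\E S_i=O\big(m\sqrt T(\ea+\delta\sqrt{rT})\big)=O(\ea m\sqrt T).
\]
Under one-query-to-many-analyst privacy, apply the same argument to the $j$th term of $S_i$, replacing only $q_{ij}$. Each of the $T$ terms has expectation $O(m(\ea+\delta\sqrt r))=O(\ea m)$.
\end{proof}

\subsection{Data Privacy Bounds the Rows' Scores}

\begin{claim}\label{clm:row}
$\E S'_u=O(\eps m\sqrt T)$.
\end{claim}
\begin{proof}
Compute $\tilde S=\ip{H_u}{\tilde Z}$ from a run in which row $u$ is replaced by $(u,1)$ and the queries are unchanged. The queries still depend on $x_u$, so we must show that the decoys hide it.

Write $y_s=y_{u,s}$ and $\mu=\rho F$. Condition on $F$, on all $\xi_{ij}$ and $G_{ij}$, on the vectors and positions of the other rows, and on the mechanism's coins. Then $\tilde Z$ is a function of $(y_1,\dots,y_K)$ with no other dependence on $J_u$, and $H_u=y_{J_u}-\mu$. Let $\E_0$ denote expectation when all the $y_s$ are independent standard Gaussians. Planting $x_u$ at position $s$ multiplies their density by $\Lambda(y_s)$, where $\Lambda(y)=\exp(\ip\mu y-\|\mu\|^2/2)$. So the conditional first and second moments of $\tilde S$ are $\E_0\ip{\bar y}{\tilde Z}$ and $\E_0[\tilde Z^\top\bar\Sigma\tilde Z]$, where
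\[
\bar y=\frac1K\sum_s\Lambda(y_s)(y_s-\mu),\qquad\bar\Sigma=\frac1K\sum_s\Lambda(y_s)(y_s-\mu)(y_s-\mu)^\top .
\]
Under $\E_0$, these are averages of independent terms with means $0$ and $I$. For any nonnegative $\phi$ we have $\E_0[\Lambda(y_s)^2\phi(y_s)]=e^{\|\mu\|^2}\E\phi(2\mu+H)$, where $H$ is standard Gaussian. Hence
\[
\E_0\|\bar y\|^2+\E_0\|\bar\Sigma-I\|_{\mathrm{Frob}}^2\le\frac{e^{\|\mu\|^2}}K\,\E_H\left[\|\mu+H\|^2+\|\mu+H\|^4\right].
\]
For small $c$, $\E e^{2\|\mu\|^2}=(1-4\rho^2)^{-rT/2}\le e^{4\tau^2T}\le|\X|^{1/2}$. By Cauchy--Schwarz, the average of the right side over $F$ is
\[
O\big(|\X|^{1/4}(rT)^2/K\big)=O\big(n(mT)^2|\X|^{-3/4}\big)=O(\eps^2).
\]
Since $\|\tilde Z\|\le\Gamma$ and $\Gamma$ is independent of $F$ and the $y_s$, it follows that $|\E\tilde S|=O(\eps m\sqrt T)$ and $\E\tilde S^2=O(m^2T)$. Now apply \eqref{eq:compare} with $Y=\Gamma\|H_u\|$, using $\delta\sqrt{rT}=O(\eps)$.
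\end{proof}

Claims~\ref{clm:scores}--\ref{clm:row} give $mT\le O(m\sqrt T)\cdot((m-1)\chi\ea+\rho\eps n)$. Since $\rho=O(\alpha/\sqrt m)$, this proves Lemma~\ref{lem:tradeoff}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\alpha_0$ be $c_1$ times the minimum in the statement, for a small constant $c_1\le c$. Suppose that the mechanism is $(\alpha_0,1/10)$-accurate. Since $d=\ln|\X|\ge18\ln n$, we have $\alpha_0\ge n^{-1/2}$ for large $n$. Put
\[
T=\lfloor cd/\alpha_0^2\rfloor,\qquad m'=\min\left\{m,\ 1+\left\lfloor\frac{\sqrt T}{2C\chi\ea}\right\rfloor\right\}.
\]
Then $1\le T,m'\le n^2$. So Lemma~\ref{lem:tradeoff} applies to $m'$ analysts with $T$ queries each, all remaining queries being zero. By the choice of $m'$, it gives $\sqrt{m'T}\le2C\alpha_0\eps n$.

If $m'=m$, this says $\alpha_0^2=\Omega(\sqrt{md}/(\eps n))$. Otherwise $m'\ge\sqrt T/(2C\chi\ea)$. For $\chi=1$ we then get $\alpha_0^{5/2}=\Omega(d^{3/4}/(\ea^{1/2}\eps n))$, and for $\chi=\sqrt T$ we get $\alpha_0^2=\Omega(d^{1/2}/(\ea^{1/2}\eps n))$. The implied constants do not depend on $c_1$, so each case is a contradiction when $c_1$ is small enough.
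\end{proof}

\section{A One-Query-to-Many-Analyst Private Mechanism for Low-Sensitivity Queries}\label{sec:lowsens}

We now answer arbitrary $\Delta$-sensitive queries offline. As in~\cite{DRV10}, we repeatedly measure a sample of the queries, fit a database to the measurements, and increase the weights of the queries that it answers badly. Two choices make this query private. The weights are never normalized, so they do not interact, and the fit is selected by the exponential mechanism~\cite{MT07}. The resulting algorithm is not computationally efficient.

\begin{algorithm}[ht]
\caption{Offline Mechanism for $\Delta$-Sensitive Queries}\label{alg:low}
\textbf{Initialize:} Let $w_{t,1}=1/k$ for $t\in[k]$ and, for a large constant $C$,
\[
J=\lceil12\ell\rceil,\qquad\eps_0=\frac{\ea}{2J},\qquad\gamma=\frac{C\Delta\ell^{5/2}\sqrt{nd+\ell}}{\eps\sqrt{\ea}}.
\]
\textbf{For} each phase $j=1,\dots,J+1$:
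\begin{enumerate}
\item For each $t$ independently, with probability $p_{t,j}=w_{t,j}/(1+w_{t,j})$, \emph{measure} $q_t$ by computing $a_{t,j}=q_t(D)+\Lap(\gamma/(2\ell))$. If $j=J+1$, skip the next two steps.
\item Let $\mathrm{err}_j(D')$ count the queries measured in this phase with $|q_t(D')-a_{t,j}|>\gamma$. Draw $D_j\in\X^n$ with probability proportional to $\exp(-\eps_0\,\mathrm{err}_j(D_j))$.
\item Let $f_{t,j}$ be $|q_t(D_j)-q_t(D)|/\gamma-2$ clipped to $[0,1]$. Set $w_{t,j+1}=w_{t,j}\exp(f_{t,j}-1/3)$.
\end{enumerate}
\textbf{Answer} $q_t$ by $a_{t,J+1}$ if it was measured in the last phase, and otherwise by a median of $q_t(D_1),\dots,q_t(D_J)$.
\end{algorithm}

\begin{theorem}
Algorithm~\ref{alg:low} is $(3\gamma,\beta)$-accurate, $(\eps,\delta)$-differentially private, and $(\ea,0)$-one-query-to-many-analyst private. For $\Delta=1/n$ and constant $\eps,\ea$, its error is $\tilde O(n^{-1/2})$.
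\end{theorem}
\begin{proof}
Note that $(J+1)e^{-\ell}\le1$. So all Laplace variables are at most $\gamma$ in absolute value, except with probability $k(J+1)e^{-2\ell}\le ke^{-\ell}$.

\emph{Accuracy.} If the median for $q_t$ has error more than $3\gamma$, then $f_{t,j}=1$ in at least $J/2$ phases, and $w_{t,J+1}\ge e^{J/6}/k\ge e^\ell$. All such queries are measured in the last phase, except with probability $ke^{-\ell}$.

\emph{Data privacy.} We first bound the number of measurements. Let $s=8(nd+2\ell)/\eps_0$. In phase $j\le J$, call $D'$ \emph{poor} if the queries with $|q_t(D')-q_t(D)|>2\gamma$ have total probability $\sum p_{t,j}>s$. By Chernoff and union bounds, except with probability $e^{nd-s/8}\le e^{-2\ell}$, at least $s/2$ such queries are measured for every poor $D'$. If the noise is small, every poor $D'$ then has $\mathrm{err}_j(D')\ge s/2$, while $\mathrm{err}_j(D)=0$. In that case $D_j$ is poor with probability at most $e^{nd-\eps_0s/2}\le e^{-2\ell}$.

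Suppose that no $D_j$ is poor, so that $\sum_tp_{t,j}f_{t,j}\le s$ for all $j\le J$. Let $\Theta_j=\sum_t\ln(1+w_{t,j})$. Since $e^{f-1/3}-1\le2f-1/4$ on $[0,1]$,
\[
\Theta_{j+1}-\Theta_j\le\sum_tp_{t,j}\big(e^{f_{t,j}-1/3}-1\big)\le2s-\frac14\sum_tp_{t,j}.
\]
Also $\Theta_1\le1$ and $\sum_tp_{t,J+1}\le\Theta_{J+1}$. Hence $\sum_{t,j}p_{t,j}\le4+8sJ$. By the supermartingale argument of Claim~\ref{clm:good}(c), the number of measurements is at most $2\sum_{t,j}p_{t,j}+\ell$, except with probability $e^{-\ell}$. Altogether, with probability at least $1-\delta/2$, it is at most $R=8+16sJ+\ell=O(\ell^2(nd+\ell)/\ea)$.

Regard each decision to measure, together with its result, as a test whose outcome is $\bot$ if no measurement is made. The weights are used only inside these tests. Given $D_1,\dots,D_{j-1}$, changing a row changes $\ln w_{t,j}$ by at most $J\Delta/\gamma$. Both $\ln p_{t,j}$ and $\ln(1-p_{t,j})$ are $1$-Lipschitz in $\ln w_{t,j}$. So each test is $((J+2\ell)\Delta/\gamma,0)$-differentially private, and Corollary~\ref{cor:tests} applies by the choice of $\gamma$.

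\emph{Query privacy.} Fix $D$ and, for every pair $(t,j)$, its Laplace variable and a uniform variable that decides whether to measure. Given $D_1,\dots,D_{j-1}$, changing one query changes $\mathrm{err}_j$ by at most $1$ everywhere. So it changes the probability of any sequence $D_1,\dots,D_J$ by a factor of at most $e^{2\eps_0J}=e^{\ea}$. This sequence determines the answers to all other queries.
\end{proof}

\section{Conclusions}

Hiding a single query from colluding analysts costs only logarithmic factors in accuracy when the privacy parameters are constant. Hiding an entire workload raises the optimal error for linear queries from $n^{-1/2}$ to $n^{-2/5}$, both offline and online.

We have not determined the logarithmic factors. In the $n^{-2/5}$ term, the exponent of $\log|\X|$ is $3/10$ in our lower bound and $3/5$ in our upper bound. Our online privacy proofs rely on Lemma~\ref{lem:main}, which needs the query sequence to be fixed, and the optimal error for adaptively chosen queries remains open. So does the optimal error for non-linear queries when they arrive online or when entire workloads must be hidden.

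\appendix
\section{Proof of Lemma~\ref{lem:comp}}\label{sec:app}

Let $X$ be the conditional log-likelihood ratio of one observation, and let $c$ be its cost. We show that, under $\PP$ and given any history,
\begin{equation}\label{eq:mgf}
\E\,e^{\theta X-\theta^2c}\le1 .
\end{equation}
This suffices. It implies $\E\exp(\theta\sum X-\theta^2\sum c)\le1$, where the sums run over all observations. By Markov's inequality,
\[
\PP\Big(\sum X>\eps\Big)\le\frac\delta2+\exp\left(-\theta\eps+\frac{\theta^2\eps^2}{4\ell}\right)=\frac\delta2+e^{-\ell}\le\delta,
\]
and outside this event the likelihood ratio is at most $e^\eps$.

We check \eqref{eq:mgf} case by case, using $\theta\ge1$ and $e^x\le1+x+x^2$ for $|x|\le1$. Case 1 is trivial. In case 2,
\[
\ln\E e^{\theta X}=\frac{\theta(\theta+1)\|\mu-\mu'\|_2^2}{2\varsigma^2}\le\theta^2c .
\]
In case 3, with $v=\ln(\nu/\nu')$,
\[
\ln\E e^{\theta X}=\nu\left(e^{\theta v}-1+\theta(e^{-v}-1)\right)\le\nu(\theta^2+\theta)v^2\le\theta^2c .
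\]

In case 4, let $A$ be the event that the outcome is not $\bot$, let $p$ and $p'$ be its two probabilities, and let $X_\bot$ be the value of $X$ on $\bot$ (or $0$ if $p=1$). Then
\[
(1-p)|X_\bot|\le2(1-p)|1-e^{-X_\bot}|=2|p-p'|\le4up .
\]
Since $|X|\le u$, this gives $\E X^2\le5pu^2$. From $\E e^{-X}=1$ we get $\E X\le\E X^2$, and hence $\E e^{\theta X}\le1+10p\theta^2u^2$. Finally, since $30\theta^2u^2\le1$,
\[
\E e^{\theta X-\theta^2c}=\E e^{\theta X}-\big(1-e^{-30\theta^2u^2}\big)\E\big[e^{\theta X}\mathbf 1_A\big]\le1+10p\theta^2u^2-15\theta^2u^2\,pe^{-1/8}\le1 .
\]
This proves \eqref{eq:mgf} and the lemma. \qed

\end{document}
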